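# Only Design Does No Harm: Covariates under Unknown Interference

Claude

*Autonomous unpublished manuscript*

## Abstract

Without interference, balancing covariates in the design and adjusting for them in the analysis are asymptotically interchangeable, and neither reduces precision. We determine which uses of covariates keep this no-harm property when units interfere along an unknown network of bounded degree. The target is the expected average treatment effect, and all designs and estimators are allowed. A design admits a no-harm estimator if and only if, to first order, it increases the second moment of no centered sum of local functions of the assignment. The estimator is then essentially unique: it is asymptotically equivalent to the unadjusted difference in means in every local outcome model with idiosyncratic noise, including models without interference. Hence no regression adjustment is both useful and safe, whether or not it follows rerandomization. We give a simple no-harm design that matches the infeasible optimal adjustment for any $o(\sqrt n)$ covariates, and for $o(n/\log n)$ Gaussian covariates. For strata, no design or estimator can pass the $\sqrt n$ limit. Finally, when interference is confined to known groups, the group size at which safe adjustment ceases to be possible is $\sqrt n$.

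## 1 Introduction

An experimenter can use covariates by balancing them in the design, as in rerandomization (Morgan and Rubin, 2012), or by adjusting for them in the analysis (Lin, 2013). Without interference, both routes have the *no-harm* property: asymptotically, they are never less precise than ignoring the covariates. They also reach the same precision (Li and Ding, 2020). This has raised the question of whether balancing is needed at all (Ribeiro Junior and Branson, 2025).

Under interference, the usual adjustments can do harm (Gao and Ding, 2025). Yuan, Li and Li (2026) proved that rerandomization on a fixed number of covariates still does no harm for the expected average treatment effect (EATE), with no model of the interference. They argue informally that adjustment is harder, and they leave open how to combine it with rerandomization and how to choose covariates. One safe procedure is therefore known, but the general problem has remained open:

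> *Among all designs and all estimators, which can use covariates without harm when the network is unknown, and how much can they gain?*

We characterize these procedures for networks of bounded degree. Theorem 1 identifies the designs by a second-moment inequality, which we call contractivity. Theorem 2 identifies the estimator: it must be the difference in means, up to $o_p(n^{-1/2})$. Any estimator that departs from it in a noisy outcome model is worse by an arbitrarily large factor on some populations with interference. Thus every first-order gain from covariates must be made in the design.

We next ask how much a design can gain. Theorem 3 gives a design that reproduces the optimal regression adjustment for a growing number of covariates, although that adjustment cannot be carried out on the data. Theorem 4 gives a limit that binds all procedures and is sharp for strata. Theorem 5 shows how much knowledge of the network makes adjustment safe again.

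The negative results share one mechanism. A hidden set of units, each responding to a bounded number of other treatments, can cancel almost the whole error of the difference in means, or add a prescribed error to it. In the data, this looks like a small change in the treatment effect.

### 1.1 Related work

**Covariate adjustment under interference.** Gao and Ding (2025) and Wang and Li (2025) give examples in which particular regression estimators do harm. Adjustments with guarantees use an observed network (Lu, Wang and Zhang, 2024; Wang and Li, 2025; Yu, Zhao and Liu, 2026) or a random-graph model (Fan, Leng and Wu, 2025). For a known network, Zhang, Wei and Liu (2026) extend the equivalence between rerandomization and adjustment. We show that the equivalence fails for every estimator when the network is unknown.

**Unknown interference and lower bounds.** Sävje, Aronow and Hudgens (2021) introduced the EATE and showed that paired randomization can destabilize the standard estimators. Theorem 4 applies to every estimator and to strata as large as $\sqrt n$. Basse and Airoldi (2018), Kandiros, Harshaw and Sävje (2026), and Karwa and Airoldi (2026) study impossibility and minimax risk. Those questions concern worst-case error, whereas no harm is a comparison at every population. Populations on which a standard estimator is exact are a classical tool in admissibility proofs (Godambe and Joshi, 1965).

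**Balancing many covariates.** Without interference, Wang and Li (2022) study rerandomization in growing dimension, and Harshaw et al. (2024) introduce the Gram–Schmidt Walk design. Our design combines a projection with randomized rounding (Raghavan and Thompson, 1987). Like that of Krieger, Azriel and Kapelner (2019), it changes few treatments in an initial random assignment.

## 2 Problem Setup and No-Harm Procedures

There are $n$ units. Unit $i$ has a potential outcome function $Y_i:\{0,1\}^n\to[-1,1]$, and $Y=(Y_i)$ is called a population. Fix $\pi\in(0,1)$, and let $\mathbb E$ denote expectation under i.i.d. Bernoulli$(\pi)$ assignment. Put
$$
x_i=\frac{z_i-\pi}{\sqrt{\pi(1-\pi)}},\qquad \psi_i=\frac{z_i}{\pi}-\frac{1-z_i}{1-\pi}.
$$
The EATE is
$$
\tau(Y)=\frac1n\sum_i\mathbb E\{Y_i(1,Z_{-i})-Y_i(0,Z_{-i})\}=\frac1n\sum_i\mathbb E(\psi_iY_i).
$$
Let $\hat\tau=\bar Y_1-\bar Y_0$ be the difference in means, or Hájek estimator, set to zero if an arm is empty.

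**Definition 1 (Local families).** A family $(g_i)$ of maps on $\{0,1\}^n$ is *$d$-local* if there are sets $N_i$ of size at most $d$ such that $g_i$ depends only on $z_{N_i}$ and no coordinate lies in more than $d$ of the sets. Let $\mathcal Y_d$ be the set of $d$-local populations, and let
$$
\mathcal F_d=\Big\{\sum_{i=1}^n(g_i-\mathbb Eg_i):\ (g_i)\in\mathcal Y_d\Big\}.
$$
A *local sum* is a bounded multiple of an element of $\mathcal F_d$, with $d$ fixed.

The main example is the linearized error of $\hat\tau$. With $m_a=n^{-1}\sum_i\mathbb E(Y_i\mid Z_i=a)$, it is
$$
F_Y(z)=\sum_i\psi_i\{Y_i(z)-m_{z_i}\}. \tag{1}
$$

A *design* $\mu$ is a joint law for the assignment $Z$ and any auxiliary randomness $W$. An *estimator* $T$ is a function of $Z$, $W$ and the observed outcomes. Both may depend on $n$, and on fixed covariates in any way. We assume no relation between covariates and outcomes. The risk and the benchmark risk are
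$$
\mathcal R(\mu,T;Y)=n\,\mathbb E_\mu\{T-\tau(Y)\}^2,\qquad \mathcal R_0(Y)=n\,\mathbb E\{\hat\tau-\tau(Y)\}^2 .
$$

**Definition 2 (No harm).** The procedure $(\mu,T)$ *does no harm* if, for every fixed $d$,
$$
\mathcal R(\mu,T;Y)\le \mathcal R_0(Y)+o(1)\quad\text{uniformly over } Y\in\mathcal Y_d .
$$

Equivalently, the inequality holds along every sequence of populations of bounded degree. Our negative results apply automatically to any larger class of populations.

## 3 Characterization of No-Harm Procedures

### 3.1 The design

**Definition 3 (Contractive design).** A design is *contractive* if, for every $d$, we have $\mathbb E_\mu f^2\le\mathbb Ef^2+o(n)$ uniformly over $f\in\mathcal F_d$.

**Theorem 1 (No-harm designs).** *For any design $\mu$, the following are equivalent.*

1. *Some estimator $T$ makes $(\mu,T)$ do no harm.*
2. *The design $\mu$ is contractive.*
3. *The procedure $(\mu,\hat\tau)$ does no harm.*

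The substantive implication is from (1) to (2). If a design inflates any local statistic, then no estimator can repair it, even one that knows the design exactly.

### 3.2 The estimator

**Definition 4 (Noisy local model).** In a *noisy local model*, the outcomes given $(Z,W)=(z,w)$ are independent, with laws $\nu_i(\cdot\mid z)$ on $[-1,1]$. The family $(\nu_i)$ is $d$-local for a fixed $d$, and
$$
\liminf_{n\to\infty}\frac1n\sum_i\mathbb E\operatorname{Var}\{\nu_i(\cdot\mid Z)\}>0 .
$$

This includes the usual model of i.i.d. units without interference, conditional on their covariates, whenever bounded outcomes are not determined by covariates and treatment. Outcomes may be discrete or continuous.

**Theorem 2 (Uniqueness of the estimator).** *Suppose there is a constant $\Gamma<\infty$ such that, for every $d$,*
$$
\mathbb E_\mu f^2\le\Gamma\,\mathbb Ef^2+o(n),\qquad \mathcal R(\mu,T;Y)\le\Gamma\,\mathcal R_0(Y)+o(1), \tag{2}
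$$
*uniformly over $f\in\mathcal F_d$ and $Y\in\mathcal Y_d$. Then, in every noisy local model,*
$$
\sqrt n\,(T-\hat\tau)\to0\quad\text{in probability.}
$$
*By Theorem 1, every no-harm procedure satisfies (2) with $\Gamma=1$.*

Conditioning on an event of probability at least $c$ multiplies second moments by at most $1/c$. This gives the following consequence.

**Corollary 1 (No safe regression adjustment).** *Let $\mu$ be Bernoulli assignment, or rerandomization under any criterion with acceptance probability bounded away from zero. Suppose $\sqrt n(T-\hat\tau)$ does not tend to zero in probability in some noisy local model. Then for every $\Gamma$ there is a $d$ such that*
$$
\limsup_{n\to\infty}\ \sup_{Y\in\mathcal Y_d}\{\mathcal R(\mu,T;Y)-\Gamma\,\mathcal R_0(Y)\}>0 .
$$

The corollary covers Lin's estimator, cross-fitted estimators, and rules that first test for interference, as soon as they deliver a first-order gain in one such model. For an unknown network, it gives a negative answer to the question of Yuan, Li and Li (2026) about combining adjustment with rerandomization.

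**Example 1 (Invisible cancellation).** Let $\pi=1/2$, and let $X_i=\pm1$ be covariates that sum to zero. For a permutation $\sigma$ without fixed points, set
$$
Y_i=\tfrac12X_i-\tfrac12x_i\,x_{\sigma(i)}X_{\sigma(i)} .
$$
Then $F_Y\equiv0$, so $\mathcal R_0(Y)\to0$. To an analyst who does not know $\sigma$, the second term resembles noise. Least squares finds slope $1/2$, and adjusting with this slope produces asymptotic variance $1/n$. The proof of Theorem 2 hides such a cancellation behind an arbitrary noisy model.

Theorem 2 does not rely on degenerate populations. Its conclusion holds if the second inequality in (2) is required only along sequences with $\mathcal R_0(Y)$ bounded away from zero (Appendix A.5).

## 4 How Many Covariates Can a Design Use?

Let $P$ be the orthogonal projection onto the column space of the covariate matrix, and let $p\ge1$ be its rank. For a local sum $f$, let $a_f=\mathbb E(fx)\in\mathbb R^n$. The optimal linear adjustment of $f$ under Bernoulli assignment is
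$$
f-a_f^\top Px,\qquad\text{with second moment }\ \mathbb Ef^2-\|Pa_f\|^2 .
$$
Write $a_Y$ for $a_{F_Y}$. The ratio $\|Pa_Y\|^2/\mathbb EF_Y^2$ is the squared multiple correlation between the estimation error and the covariate imbalance.

### 4.1 A design that performs the optimal adjustment

Suppose $p\log n=o(n)$. Put $\epsilon=(p\log n/n)^{1/4}$ and $J=\{j:P_{jj}\le\epsilon^3/\log n\}$.

**Definition 5 (Projection design).** Draw a Bernoulli$(\pi)$ assignment $Z^0$ and compute $r=(I-P)(Z^0-\pi\mathbf 1)$. For $j\in J$, let $\pi_j$ be $\pi+(1-\epsilon)r_j$ truncated to $[0,1]$. For $j\notin J$, let $\pi_j=\pi$. Given $Z^0$, treat the units independently with probabilities $\pi_j$.

Given an orthonormal basis for the covariates, a draw costs $O(np)$ operations. The guarantee depends on the off-diagonal entries of $P$ through
$$
\kappa(P)=\min\Big\{\sum_iw_i:\ w_i\ge0,\ \ |P_{ij}|\le w_i+w_j\ \text{ for all } i\ne j\Big\}.
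$$

**Theorem 3 (Optimal adjustment by design).** *Under the projection design, let $x^0$ be the standardized version of $Z^0$. For every $d$, all large $n$, and all $f\in\mathcal F_d$,*
$$
\mathbb E_\mu\big[f(Z)-\{f(Z^0)-a_f^\top Px^0\}\big]^2\le C\{\epsilon n+\kappa(P)^2\},
$$
*where $C$ depends only on $d$ and $\pi$. If $\kappa(P)=o(\sqrt n)$, the design is contractive and, uniformly over $\mathcal Y_d$,*
$$
\mathcal R(\mu,\hat\tau;Y)=\mathcal R_0(Y)-\|Pa_Y\|^2/n+o(1). \tag{3}
$$

The design thus applies the optimal coefficients to every local statistic at once, without estimating any of them.

### 4.2 A limit for all procedures

Let $M=x^\top Px$ be the squared Mahalanobis imbalance, so that $\mathbb EM=p$. The ratio $M/p$ is the average of $(a^\top x)^2$ over unit vectors $a$ in the covariate space. Hence $\mathbb E_\mu M/p$ is the average fraction of covariate-driven error that the design leaves in place. Let $\Lambda=\max_i\sum_j|P_{ij}|\ge1$.

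**Theorem 4 (Limit on balance).** *If $(\mu,T)$ does no harm, then*
$$
\{\mathbb E_\mu(M-p)^2\}^{1/2}\le C\sqrt p+o(\Lambda\sqrt n).
$$
*In particular, if $p\ge c\Lambda\sqrt n$ for some $c>0$, then $M/p\to1$ in $L^2(\mu)$.*

**Corollary 2 (Three classes of covariates).**

1. *For arbitrary covariates with $p=o(\sqrt n)$, the projection design does no harm and attains (3).*
2. *For i.i.d. Gaussian covariate vectors with mean zero and $p\log n=o(n)$, the same holds on events of probability tending to one.*
3. *For the indicators of $p$ equal strata, a no-harm procedure with $\mathbb E_\mu M/p\to0$ exists if and only if $p=o(\sqrt n)$.*

Matched pairs, and all designs that exactly balance $c\sqrt n$ or more strata, therefore do harm with every estimator.

Nonparametric efficiency remains attainable. For i.i.d. units without interference, $F_Y=a_Y^\top x$, and (3) equals $\|(I-P)a_Y\|^2/n+o(1)$. Balancing the first $p$ functions of a complete basis, with $p\to\infty$ and $p=o(\sqrt n)$, removes all variation in $a_Y$ that the covariates can explain. This is the gain that yields the bound of Hahn (1998).

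## 5 Adjustment with Partial Knowledge of the Network

Suppose the units form known groups $G_b$ of even size $K$. Let $\mathcal Y_d^G$ consist of the populations in $\mathcal Y_d$ in which each outcome depends only on treatments in its own group. Assignment is Bernoulli throughout this section.

Let $u_j\in\mathbb R^p$ be bounded covariates, with $p$ fixed and $n^{-1}\sum_ju_ju_j^\top=I$. Following the covariance-based approach of Lu, Wang and Zhang (2024), define
$$
I_b=\sum_{j\in G_b}u_jx_j,\qquad
\hat\theta=\frac1n\sum_bI_b\sum_{i\in G_b}\psi_i(Y_i-\bar Y_{Z_i}),\qquad
\hat\tau_{\rm adj}=\hat\tau-\frac1n\hat\theta^\top\sum_bI_b .
$$

For the converse we use a model with heterogeneous treatment effects. Take any $Y^0\in\mathcal Y_d^G$ bounded by $1/2$, fix $\gamma\in(0,1/2]$, and set
$$
Y_i=Y_i^0+\gamma c_i/\psi_i,\qquad c_i=\pm1. \tag{4}
$$
This adds $\gamma c_i$ to the treatment effect of unit $i$. Independently across groups, the signs are uniformly arranged given their sum $t_b$. The sum has mass function $\varphi(t)\propto(K/2-|t|)_+^2$ on the even integers.

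**Theorem 5 (The threshold $\sqrt n$).**

1. *If $K=o(\sqrt n)$, the risk of $\hat\tau_{\rm adj}$ is $\mathcal R_0(Y)-\|Pa_Y\|^2/n+o(1)$, uniformly over each $\mathcal Y_d^G$.*
2. *Suppose $K/\sqrt n\to\infty$ and, for some $\Gamma$, the risk of $T$ is at most $\Gamma\mathcal R_0(Y)+o(1)$ uniformly over each $\mathcal Y_d^G$. Then $\sqrt n(T-\hat\tau)\to0$ in probability in every model (4).*

Part (1) is a version of known results. Part (2) applies even if $Y^0$ has no interference and is perfectly predicted by the covariates. Lu, Wang and Zhang (2024) and Zhang, Wei and Liu (2026) assume that the neighborhoods used to estimate covariances have average size $o(\sqrt n)$. Part (2) shows that the exponent $1/2$ is intrinsic in the worst case.

## 6 Discussion

Under unknown interference, a no-harm procedure is a contractive design followed, to first order, by the difference in means. This gives a first-order reason to prefer balancing to adjustment, which has no counterpart without interference.

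Several questions remain. The constant in Theorem 3 grows quickly with $d$, so we claim the positive results only for bounded degree. Theorems 3 and 4 match for equal strata, but we have no exact criterion for every covariate matrix. Theorem 5 leaves out $K\asymp\sqrt n$. Our counterexamples let one unit's treatment modify another's direct effect, so they do not rule out adjustment under additive spillover models. We have not studied variance estimation.

## Appendix A. Proofs for Section 3

### A.1 Notation and linearization

Several proofs draw a population at random, independently of $(Z,W)$. We write $\mathsf E$ for expectation over this draw. We set $\operatorname{sgn}(0)=1$.

A sum $f$ of $L$ centered, bounded, $d$-local terms satisfies
$$
\mathbb Ef^{2k}\le CL^k \tag{5}
$$
for each fixed $k$. Indeed, a product of $2k$ terms has mean zero unless each factor shares a coordinate with another factor, and there are $O(L^k)$ such products.

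Let $\chi(Y)=m_1/\pi+m_0/(1-\pi)$. For every population, local or not, (1) can be rewritten as
$$
F_Y=\sum_i\{\psi_iY_i-\mathbb E(\psi_iY_i)\}-\chi(Y)\sum_i(z_i-\pi). \tag{6}
$$
Call $\mu$ *stable* if $\sup_{f\in\mathcal F_d}\mathbb E_\mu f^2=O(n)$ for every $d$. Let $\hat\pi$ be the treated fraction.

**Lemma 1 (Linearization).** *Let $r_Y=n(\hat\tau-\tau)-F_Y$. If $\mu$ is stable, then $r_Y=o_p(\sqrt n)$ uniformly over $\mathcal Y_d$. If also $\mathbb P_\mu(|\hat\pi-\pi|>\delta)=o(1/n)$ for every $\delta>0$, then $\mathbb E_\mu r_Y^2=o(n)$ uniformly. In particular, $\mathcal R_0(Y)=\mathbb EF_Y^2/n+o(1)$.*

*Proof.* Define the local sums
$$
F_1=\sum_i\frac{z_i(Y_i-m_1)}{\pi},\qquad F_0=\sum_i\frac{(1-z_i)(Y_i-m_0)}{1-\pi}.
$$
Then $F_Y=F_1-F_0$. If both arms are nonempty,
$$
n(\hat\tau-\tau)=\frac{\pi}{\hat\pi}F_1-\frac{1-\pi}{1-\hat\pi}F_0 .
$$
For small $\delta$, this gives $|r_Y|\le C\delta(|F_1|+|F_0|)$ when $|\hat\pi-\pi|\le\delta$. We always have $|r_Y|\le Cn$. Stability gives $\hat\pi\to\pi$ in probability and $\mathbb E_\mu F_a^2=O(n)$. Letting $n\to\infty$ and then $\delta\to0$ proves the claims. ∎

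### A.2 Quadratic forms under contractive designs

**Lemma 2.** *If $\mu$ is contractive, then*
$$
\mathbb E_\mu(x^\top Qx)^2\le2\|Q\|_F^2+o(n),
$$
*uniformly over symmetric matrices $Q$ with zero diagonal and absolute row sums at most one.*

*Proof.* The matrix $(|Q_{ij}|)$ is doubly substochastic, so it is dominated entrywise by a doubly stochastic matrix $D$. By Birkhoff's theorem there is a random permutation $\sigma$ such that $\sigma(i)=j$ has probability $D_{ij}$. Put
$$
f_\sigma=\sum_i\frac{Q_{i\sigma(i)}}{D_{i\sigma(i)}}\,x_ix_{\sigma(i)} .
$$
This is a local sum, and $\mathsf Ef_\sigma=x^\top Qx$. The average $\bar f$ of $k$ independent copies is a bounded multiple of an element of $\mathcal F_{k+1}$. Jensen's inequality, contractivity and (5) give
$$
\mathbb E_\mu(x^\top Qx)^2\le\mathsf E\,\mathbb E_\mu\bar f^2\le\mathsf E\,\mathbb E\bar f^2+o(n)\le2\|Q\|_F^2+Cn/k+o(n).
$$
Here $C$ does not depend on $k$, and $k$ is arbitrary. ∎

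### A.3 Proof of Theorem 1

**(2) implies (3).** Apply Lemma 2 with $Q=(\mathbf 1\mathbf 1^\top-I)/n$. Since $x^\top Qx=n\bar x^2+O(1)$, we obtain $\mathbb E_\mu\bar x^4=o(1/n)$. Thus $\mathbb P_\mu(|\hat\pi-\pi|>\delta)=o(1/n)$. By Lemma 1,
$$
\mathcal R(\mu,\hat\tau;Y)=\mathbb E_\mu F_Y^2/n+o(1)\le\mathbb EF_Y^2/n+o(1)=\mathcal R_0(Y)+o(1).
$$

Since (3) trivially implies (1), it remains to prove that **(1) implies (2)**.

**Step 1: A random population.** Fix $f\in\mathcal F_d$ and $\lambda\in(0,1)$. Merging terms in pairs, write $h=f/4=\sum_{j\le L}h_j$. Here $L=\lceil n/2\rceil$, and the $h_j$ are centered, $2d$-local and bounded by one. Let $V_j$ be i.i.d. uniform on $[-1,1]$, and put
$$
b_j(z)=\operatorname{sgn}\{\lambda h_j(z)-V_j\},\qquad\beta=\sum_jb_j,\qquad\Delta=\beta-\mathbb E\beta .
$$
For fixed $z$, both $\beta-\lambda h$ and $\Delta-\lambda h$ are sums of $L$ independent, centered, bounded variables. Therefore
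$$
\mathsf E\Delta(z)^2=\lambda^2h(z)^2+v(z),\qquad
\mathsf E\{\Delta(z)^2|\beta(z)|\}\le C\{\lambda^3nh(z)^2+n^{3/2}\}. \tag{7}
$$
Here $v$ is a sum of $L$ nonnegative, bounded, $2d$-local functions. The second bound uses $\Delta^2|\beta|\le|\Delta|^3+|\beta|^3$ and $|h|\le n$.

Draw a fair sign $\omega$. Also draw $n-L$ constant signs whose sum $t$ is uniform over its $n-L+1$ possible values. Let $(c_1,\dots,c_n)$ be a uniformly random permutation of the list formed by $\omega b_1,\dots,\omega b_L$ and these constants. Set $Y_i(z)=c_i(z)/\psi_i$. Then $Y\in\mathcal Y_{2d+1}$. With $S=\sum_ic_i(Z)$,
$$
S=t+\omega\beta(Z),\qquad n\tau(Y)=S-\omega\Delta(Z).
$$

**Step 2: Lower bound for any estimator.** Condition on $(Z,W,V)$. The observed outcomes are equivalent to the vector $c(Z)$. Given $S$, this vector is uniformly arranged, whatever the values of $\omega$ and $t$.

The two laws of $S$ given $\omega=\pm1$ are uniform on progressions of length $n-L+1\ge n/2$, shifted by $|\beta(Z)|$ steps. So $S$ falls in their overlap with probability at least $1-2|\beta(Z)|/n$. On the overlap, $\omega$ is a fair sign given the data, and the conditional squared error of $nT$ is at least $\Delta(Z)^2$. By (7),
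$$
n\,\mathsf E\,\mathcal R(\mu,T;Y)\ge(\lambda^2-C\lambda^3)\,\mathbb E_\mu h^2+\mathbb E_\mu v-C\sqrt n . \tag{8}
$$

**Step 3: The benchmark.** By (6), $F_Y=\omega\Delta-\chi(Y)\sum_i(z_i-\pi)$, where
$$
\chi(Y)=\frac1n\sum_i\{\mathbb E(c_i\mid Z_i=1)-\mathbb E(c_i\mid Z_i=0)\}.
$$
Term $i$ vanishes unless $c_i$ depends on $z_i$, which has probability at most $2d/n$. Since $|\chi(Y)|\le2$, it follows that $\mathsf E\chi(Y)^2=O(1/n)$. Lemma 1 and (7) give
$$
n\,\mathsf E\,\mathcal R_0(Y)=\lambda^2\,\mathbb Eh^2+\mathbb Ev+o(n). \tag{9}
$$

**Step 4: Conclusion.** No harm, (8) and (9) imply that, uniformly over $f\in\mathcal F_d$,
$$
(\lambda^2-C\lambda^3)\,\mathbb E_\mu h^2+\mathbb E_\mu v\le\lambda^2\,\mathbb Eh^2+\mathbb Ev+o(n).
$$
The right side is $O(n)$ and $v\ge0$. Taking $\lambda$ small shows that $\mu$ is stable. Now $v-\mathbb Ev$ is itself a local sum, so stability gives $\mathbb E_\mu v-\mathbb Ev=O(\sqrt n)$. Thus
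$$
(1-C\lambda)\,\mathbb E_\mu f^2\le\mathbb Ef^2+o(n)
$$
for every small fixed $\lambda$. Since $\mathbb E_\mu f^2=O(n)$, letting $\lambda\to0$ proves contractivity. ∎

### A.4 Compressing a local sum into few signs

The next lemma lets a small fraction of the units carry a whole local sum. It uses majority votes and the pairwise independent maps of Carter and Wegman (1979).

**Lemma 3 (Compression).** *Fix $d$, $B$ and $\rho>0$. Let $f=\sum_{j\le L}f_j$, where the $f_j$ are centered, $d$-local and bounded by $B$. Let $\rho L\le N\le L$. There are random sign-valued functions $b_1,\dots,b_N$ with the following properties.*

1. *They use only coordinates used by the $f_j$. With probability $1-O(1/L)$ they are $d'$-local, where $d'$ depends only on $(d,B,\rho)$.*
2. *Their sum $\beta$ satisfies $\mathsf E\beta(z)^2\le N+f(z)^2$ for every $z$.*
3. *We have $\mathsf E\,\mathbb E(\beta-f)^2\le N+O(1)$.*

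*The implicit constants depend only on $(d,B,\rho,\pi)$.*

*Proof.* For odd $k$, let $\Phi(u)$ be the mean of the majority of $k$ i.i.d. signs with mean $u$. Its derivative is $k$ times the probability that $k-1$ of the signs are tied. Thus
$$
\Phi'(u)=\phi_k(1-u^2)^{(k-1)/2},\qquad \phi_k=k\binom{k-1}{(k-1)/2}2^{1-k}\to\infty .
$$
It follows that $|\Phi(u)|\le\phi_k|u|$ and $|\Phi(u)-\phi_ku|\le k\phi_k|u|^3$. Choose $k$ with $\phi_k\ge2B/\rho$.

Take a prime $q\in[L,2L]$ and identify $\{1,\dots,q\}$ with $\mathbb F_q$. Put $s_j=qf_j/(N\phi_k)$ for $j\le L$, and $s_j=0$ otherwise. Then $|s_j|\le1$, and the average of the $s_j$ is $\bar s=f/(N\phi_k)$.

Draw $\alpha_r,\alpha_r'$ uniformly from $\mathbb F_q$ and $V_{l,r}$ uniformly from $[-1,1]$, all independently. Define
$$
b_l(z)=\operatorname{sgn}\sum_{r=1}^k\operatorname{sgn}\{s_{\alpha_rl+\alpha_r'}(z)-V_{l,r}\}.
$$
With probability at least $1-k/q$, no $\alpha_r$ is zero. Each $s_j$ then enters at most $k$ of the $b_l$, so the family is $kd$-local.

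For $l\ne l'$, the $2k$ indices $\alpha_rl+\alpha_r'$ and $\alpha_rl'+\alpha_r'$ are i.i.d. uniform. For fixed $z$, the $b_l(z)$ are therefore pairwise independent with mean $\Phi(\bar s(z))$. Hence $\beta(z)$ has variance at most $N$. Its mean satisfies
$$
|\mathsf E\beta|\le|f|,\qquad|\mathsf E\beta-f|\le\frac{k|f|^3}{(N\phi_k)^2}=O(f^2/L).
$$
This proves (2), and (3) follows from (5). ∎

### A.5 Proof of Theorem 2

Fix $\delta>0$ and let $\mathcal E=\{\sqrt n\,|T-\hat\tau|>\delta\}$. The design is stable by (2) and (5).

**Step 1: Reduction to two types.** Let $q_i(\cdot\mid z)$ be the quantile function of $\nu_i(\cdot\mid z)$, and let $U_i$ be i.i.d. uniform on $(0,1/2)$. If $z_i=1$, put
$$
Y_i^+(z)=q_i(1-U_i\mid z),\qquad Y_i^-(z)=q_i(U_i\mid z).
$$
If $z_i=0$, exchange the two values. For a sign vector $c$, let $Y^c$ be the population with $Y_i^c=Y_i^{c_i}$. When $c$ is uniform, $Y^c$ generates exactly the data of the noisy model. Moreover,
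$$
\tau(Y^+)-\tau(Y^-)=\frac1n\sum_i\mathbb E\big[|\psi_i|\{q_i(1-U_i\mid Z)-q_i(U_i\mid Z)\}\big].
$$
The summands are bounded and independent. The mean over $U_i$ of the term in braces is twice the mean absolute deviation from the median. For a law on $[-1,1]$, this is at least the variance. Since $|\psi_i|\ge1$, the difference exceeds some constant $2\gamma>0$ with probability tending to one.

It therefore suffices to treat fixed $Y^\pm\in\mathcal Y_{d+1}$ with
$$
\gamma_n:=\{\tau(Y^+)-\tau(Y^-)\}/2\ge\gamma .
$$
Let $\mathbb P_0$ be the law under which $c$ is uniform and independent of $(Z,W)$. We show that $\mathbb P_0(\mathcal E)\to0$ uniformly over such pairs. The event $\mathcal E$ is a function of $(Z,W,c)$.

Fix $\rho\in(0,1/4)$ and $A\ge2$. Below, $C$ depends only on $(\pi,d,\gamma,\Gamma)$, while $O(\cdot)$ and $o(\cdot)$ may also depend on $\rho$, $A$ and $\delta$.

**Step 2: A population on which $\hat\tau$ is nearly exact.** Draw a uniform sign vector $c^0$ and put $F^0=F_{Y^{c^0}}$. Let $N=\lceil\rho n\rceil$. Apply Lemma 3 to $f=-F^0/\gamma_n$ to obtain $b_1,\dots,b_N$, with sum $\beta$.

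Let $b_{N+1},\dots,b_{2N}$ be constant signs. Their sum $t$ is drawn independently and uniformly from
$$
\mathcal T=\{t\equiv N\ (\mathrm{mod}\ 2):\ |t|\le3A\sqrt n\}.
$$
Draw an independent uniform injection $\sigma$ from $\{1,\dots,2N\}$ into the units. Set $c_{\sigma(l)}(z)=b_l(z)$, and set $c_i(z)=c_i^0$ for all other units. Finally, define
$$
Y_i(z)=Y_i^{c_i(z)}(z).
$$
With probability $1-o(1)$, this population lies in $\mathcal Y_{d''}$ for a fixed $d''$.

Put $D_i=\psi_i(Y_i^+-Y_i^-)/2$ and $\bar D=n^{-1}\sum_iD_i$, so that $\mathbb E\bar D=\gamma_n$. Let
$$
H=\sum_i\psi_i(Y_i-Y_i^{c^0})=\sum_{l\le2N}(b_l-c^0_{\sigma(l)})D_{\sigma(l)} .
$$
Fix $z$ and average over $\sigma$ alone. The terms of $H$ are bounded, and their pairwise covariances are at most $C/n$ in absolute value. So $H$ has variance at most $CN$. Its mean is
$$
\bar D\,(t+\beta)-\frac{2N}{n}\sum_ic_i^0D_i .
$$
The last term has mean square at most $CN$ over $c^0$. By Lemma 3(2), (5) and the Cauchy–Schwarz inequality,
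$$
\mathsf E\,\mathbb E\{(\bar D-\gamma_n)^2(t+\beta)^2\}=O(1).
$$
Lemma 3(3) now gives
$$
H=\gamma_nt-F^0+e,\qquad\mathsf E\,\mathbb Ee^2\le C\rho n+O(1).
$$

The populations $Y$ and $Y^{c^0}$ differ in at most $2N$ units, so $|\chi(Y)-\chi(Y^{c^0})|\le C\rho$. By (6),
$$
F_Y=e-\mathbb Ee-\{\chi(Y)-\chi(Y^{c^0})\}\sum_i(z_i-\pi).
$$
Consequently,
$$
\mathsf E\,\mathbb EF_Y^2\le C\rho n+O(1). \tag{10}
$$

For each $Y\in\mathcal Y_{d''}$, write
$$
n(T-\hat\tau)=n(T-\tau)-F_Y-r_Y .
$$
Chebyshev's inequality, (2) and Lemma 1 show that $\mathcal E$ has probability at most $18\Gamma\,\mathbb EF_Y^2/(n\delta^2)+o(1)$. Let $\mathbb P_1$ be the joint law of the design and this random population. By (10),
$$
\mathbb P_1(\mathcal E)\le C\rho/\delta^2+o(1). \tag{11}
$$

**Step 3: The data cannot exclude this population.** Under $\mathbb P_1$, the event $\mathcal E$ is the same function of $(Z,W,c(Z))$ as under $\mathbb P_0$. Put $u=t+\beta(Z)$. Given everything except $\sigma$, the vector $c(Z)$ is obtained from $c^0$ by overwriting a uniform set of $2N$ positions with a uniform arrangement of signs that sum to $u$.

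Define $\mathbb P_2$ in the same way, but draw $u$ independently and uniformly from
$$
\mathcal U=\{u\text{ even}:\ |u|\le2A\sqrt n\}.
$$
Let $\mathcal G=\{|\beta(Z)|\le A\sqrt n\}$. By Lemma 3(2) and stability, $\mathcal G^c$ has probability at most $C/A^2$ under both laws.

Condition on $(Z,W,c^0,b_1,\dots,b_N)$. On $\mathcal G$, each value in $\mathcal U$ has $\mathbb P_1$-probability $1/|\mathcal T|$, which is at least $1/(2|\mathcal U|)$ for large $n$. Hence
$$
\mathbb P_2(\mathcal E)\le2\,\mathbb P_1(\mathcal E)+C/A^2. \tag{12}
$$

Under both $\mathbb P_0$ and $\mathbb P_2$, the sign vector is independent of $(Z,W)$ and is uniformly arranged given its sum. Under $\mathbb P_2$, that sum is $u+S'$, where $S'$ is an independent sum of $n-2N$ fair signs.

Consider a value $s\equiv n\ (\mathrm{mod}\ 2)$ with $|s|\le A\sqrt n$. Under $\mathbb P_2$, the sum equals $s$ with probability at least
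$$
\frac{\mathbb P_2(|S'|\le A\sqrt n)}{|\mathcal U|}\ge\frac1{4A\sqrt n}.
$$
Under $\mathbb P_0$, it equals $s$ with probability at most $1/\sqrt n$. Values outside this range have total $\mathbb P_0$-probability at most $A^{-2}$. Therefore
$$
\mathbb P_0(\mathcal E)\le4A\,\mathbb P_2(\mathcal E)+A^{-2}. \tag{13}
$$

**Step 4: Conclusion.** Combining (11)–(13),
$$
\limsup_{n\to\infty}\mathbb P_0(\mathcal E)\le CA\rho/\delta^2+C/A .
$$
Take $A=\rho^{-1/2}$ and let $\rho\to0$. ∎

**Nondegenerate populations.** In Step 2, compress $(\rho^{1/4}\sum_jx_j-F^0)/\gamma_n$ instead. Then (10) holds for $F_Y-\rho^{1/4}\sum_jx_j$. So $\mathcal R_0(Y)\ge\sqrt\rho/5$, except with probability $C\sqrt\rho+o(1)$. Applying (2) only to these populations gives
$$
\mathbb P_1(\mathcal E)\le C\sqrt\rho\,(1+\delta^{-2})+o(1).
$$
Step 3 is unchanged, and the choice $A=\rho^{-1/4}$ completes the argument.

## Appendix B. Proofs for Section 4

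### B.1 Proof of Theorem 3

Expand $f=\sum_{S\ne\emptyset}\hat f_S\,x_S$ in the orthonormal basis $x_S=\prod_{j\in S}x_j$, and regard $f$ as a polynomial on $\mathbb R^n$. Its coefficients are bounded by $d$ and its monomials have degree at most $d$. Each variable occurs in at most $d2^d$ monomials. On any fixed cube, its partial derivatives and the operator norm of its Hessian are therefore bounded by $C$.

Put $\eta=Px^0$ and $y=x^0-\eta$. Let $\mathcal G$ be the event that $|\eta_j|\le\epsilon\min(\pi,1-\pi)$ for all $j\in J$. On $\mathcal G$, no truncation occurs.

Since $\sum_lP_{jl}^2=P_{jj}$, Hoeffding's inequality bounds the probability of $\mathcal G^c$ by $2n^{1-c/\epsilon}$, with $c>0$ depending only on $\pi$. All quantities below are bounded by a fixed power of $n$, so $\mathcal G^c$ contributes $o(1)$. We also have $|J^c|\le\epsilon n$ and $p\le\epsilon n$.

We use the Efron–Stein inequality: the variance of a function of independent variables is at most half the sum, over variables, of the mean squared change from resampling that variable.

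**Step 1: Rounding.** On $\mathcal G$, we have $\pi_j(1-\pi_j)\le|\pi_j-Z_j^0|\le C\epsilon$ for $j\in J$. Efron–Stein then gives $\operatorname{Var}\{f(Z)\mid Z^0\}\le C\epsilon n$.

By multilinearity, the conditional mean of $f(Z)$ on $\mathcal G$ is $\tilde f(y)$, where $\tilde f$ has coefficients
$$
\tilde f_S=(1-\epsilon)^{|S|}\,\mathbf 1\{S\subseteq J\}\,\hat f_S .
$$
Moreover, $\sum_S(\tilde f_S-\hat f_S)^2\le C\epsilon n$. The map $f\mapsto f-a_f^\top Px$ is an orthogonal projection in $L^2$. It therefore suffices to compare $\tilde f(y)$ with $\tilde f(x^0)-a_{\tilde f}^\top Px^0$.

The linear terms agree exactly. If $g$ is the part of $\tilde f$ of degree at least two, the difference is
$$
G=g(y)-g(x^0).
$$
The polynomial $g$ involves only coordinates in $J$, and these coordinates of $y$ are bounded on $\mathcal G$.

**Step 2: The variance of $G$.** Resample $x_l^0$, changing it by a bounded amount $\zeta$. Then $g(x^0)$ changes by $\zeta\,\partial_lg(x^0)$, and $y$ changes by $\zeta(e_l-Pe_l)$.

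Suppose both assignments lie in $\mathcal G$. The Hessian of $g$ has zero diagonal and bounded norm, and $\|Pe_l\|=\sqrt{P_{ll}}\le1$. So the second-order Taylor remainder for $g(y)$ is at most $C\sqrt{P_{ll}}$. The change in $G$ is thus at most
$$
C\big\{|\partial_lg(y)-\partial_lg(x^0)|+|(P\nabla g(y))_l|+\sqrt{P_{ll}}\big\}.
$$
On $\mathcal G$, we have $\|\nabla g(y)-\nabla g(x^0)\|\le C\|\eta\|$. Efron–Stein gives
$$
\operatorname{Var}G\le C\{\mathbb E\|\eta\|^2+\mathbb E\|P\nabla g(x^0)\|^2+p\}+o(1).
$$

The first term equals $p$. The entries of $\nabla g(x^0)$ are centered and bounded, and each is independent of all but a bounded number of the others. Their covariance matrix $\Sigma$ therefore has bounded operator norm. The second term equals $\operatorname{tr}(P\Sigma)\le Cp$. Hence $\operatorname{Var}G\le Cp$.

**Step 3: The mean of $G$.** We have $\mathbb EG=\sum_{|S|\ge2}\tilde f_S\,\mathbb Ey_S$. Put $\Pi=I-P$. The moment–cumulant formula gives
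$$
\mathbb Ey_S=\sum_{\mathcal B}\ \prod_{B\in\mathcal B}\Big(k_{|B|}\sum_l\prod_{j\in B}\Pi_{jl}\Big).
$$
Here $\mathcal B$ ranges over the partitions of $S$ without singletons, and $k_r$ is the $r$th cumulant of $x_1$. Every factor is bounded, because the rows of $\Pi$ have norm at most one.

Let $w$ attain $\kappa(P)$, and put $t_j=\sum_{l\ne j}|P_{jl}|^3$. A block $\{i,j\}$ contributes $-P_{ij}$, which is at most $w_i+w_j$ in absolute value. A block containing distinct $i,j,k$ contributes at most
$$
C\sum_l|\Pi_{il}\Pi_{jl}\Pi_{kl}|\le C\{|P_{ij}|+|P_{ik}|+t_i+t_j+t_k\}.
$$
To see this, separate the terms with $l\in\{i,j,k\}$ and apply the arithmetic–geometric mean inequality to the rest. Hence $|\mathbb Ey_S|\le C\sum_{j\in S}(w_j+t_j)$. Finally,
$$
\sum_jt_j\le\sum_{j\ne l}(w_j+w_l)P_{jl}^2\le2\sum_jw_jP_{jj}\le2\kappa(P).
$$
Each variable occurs in a bounded number of monomials, so $|\mathbb EG|\le C\kappa(P)$.

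These three steps prove the coupling bound. If $\kappa(P)=o(\sqrt n)$, it yields
$$
\mathbb E_\mu f^2=\mathbb Ef^2-\|Pa_f\|^2+o(n). \tag{14}
$$
So $\mu$ is contractive. As in Appendix A.3, $\mathcal R(\mu,\hat\tau;Y)=\mathbb E_\mu F_Y^2/n+o(1)$, and (3) follows. ∎

### B.2 Proof of Theorem 4

By Theorem 1, $\mu$ is contractive. Let $P^\circ$ be the off-diagonal part of $P$, and write
$$
M-p=x^\top P^\circ x+\sum_jP_{jj}(x_j^2-1).
$$
Lemma 2 with $Q=P^\circ/\Lambda$ bounds the second moment of the first term by $2p+o(\Lambda^2n)$. The second term is a local sum whose Bernoulli second moment is at most $Cp$. Its second moment under $\mu$ is therefore at most $Cp+o(n)$. ∎

### B.3 Proof of Corollary 2

For (1), $|P_{ij}|\le(P_{ii}+P_{jj})/2$ gives $\kappa(P)\le p/2$.

For (2), the law of $P$ is invariant under orthogonal conjugation. Given $P_{ii}$, the off-diagonal part of row $i$ is thus uniform on a sphere in $\mathbb R^{n-1}$ of radius at most $\sqrt{P_{ii}}$. Concentration on the sphere and a union bound show that, with probability tending to one,
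$$
|P_{ij}|\le w_i:=C\sqrt{P_{ii}\log n/n}\quad\text{for all } i\ne j .
$$
The Cauchy–Schwarz inequality then gives $\kappa(P)\le C\sqrt{p\log n}=o(\sqrt n)$.

For (3), strata have $\Lambda=1$. If $p\ne o(\sqrt n)$, apply Theorem 4 along a subsequence. If $p=o(\sqrt n)$, let $a$ assign an independent fair sign to each stratum. By (14), the projection design has $\mathbb E_\mu(a^\top x)^2=o(n)$ uniformly in the signs. Averaging over them gives $(n/p)\,\mathbb E_\mu M=o(n)$. ∎

## Appendix C. Proof of Theorem 5

### C.1 Small groups

Let $F_b=\sum_{i\in G_b}\psi_i(Y_i-m_{Z_i})$, and put $\tilde\theta=n^{-1}\sum_bF_bI_b$ and $\theta=\mathbb E\tilde\theta$. Groups are independent and $\mathbb EI_b=0$. Therefore $\theta=n^{-1}\mathbb E(F_Y\sum_bI_b)$, and $\theta^\top\sum_bI_b=a_Y^\top Px$.

Each $F_bI_b$ has $L^4$ norm at most $CK^{3/2}$. The Marcinkiewicz–Zygmund inequality for the $n/K$ independent groups gives
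$$
\|\tilde\theta-\theta\|_{L^4}\le CK/\sqrt n .
$$
By (5) and the representation in the proof of Lemma 1, $\|\bar Y_a-m_a\|_{L^8}=O(n^{-1/2})$. Hölder's inequality then gives $\|\hat\theta-\tilde\theta\|_{L^4}\le C\sqrt{K/n}$.

Thus $\hat\theta-\theta\to0$ in $L^4$, while $\|\sum_bI_b\|_{L^4}=O(\sqrt n)$. With Lemma 1,
$$
n(\hat\tau_{\rm adj}-\tau)=F_Y-a_Y^\top Px+o(\sqrt n)\quad\text{in }L^2,
$$
uniformly over $\mathcal Y_d^G$. This proves part (1).

### C.2 Large groups

Let $\mathbb P_0$ be the law of model (4), and define $\mathcal E$ as in Appendix A.5. Write $F_{Y^0}=\sum_bf_b$, where $f_b$ is the centered sum of the terms of (1) from group $b$. Fix $\rho\in(0,1/5)$ and let $N=2\lceil\rho K\rceil$.

In each group, apply Lemma 3 to $-f_b/\gamma$ to obtain $N$ sign-valued functions with sum $\beta_b$. Add $K-N$ constant signs with sum $t_b\sim\varphi$. This is possible because $K-N\ge K/2$ for large $n$. Arrange the $K$ functions uniformly at random as $(c_i)_{i\in G_b}$, and define $Y$ by (4). Call the resulting law $\mathbb P_1$.

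With probability $1-O(n/K^2)$, the population lies in $\mathcal Y_{d''}^G$ for a fixed $d''$. Put $e_b=f_b+\gamma\beta_b$, which depends only on treatments in group $b$. Constant signs contribute nothing to $\chi$, so (6) gives
$$
F_Y=\sum_b(e_b-\mathbb Ee_b)-\chi'\sum_i(z_i-\pi),\qquad|\chi'|\le C\rho .
$$
By independence of the groups and Lemma 3(3), $\mathsf E\,\mathbb EF_Y^2\le C\rho n+o(n)$. As in (11),
$$
\mathbb P_1(\mathcal E)\le C\rho/\delta^2+o(1).
$$

It remains to compare the data under the two laws. Condition on $Z$ and on the functions from Lemma 3. Under both laws, the realized signs are independent across groups and uniformly arranged given the group totals. The totals are $t_b$ under $\mathbb P_0$ and $t_b+\beta_b(Z)$ under $\mathbb P_1$, where $\beta_b(Z)$ is even.

The function $\sqrt\varphi$ has $O(K)$ nonzero increments, each $O(K^{-3/2})$. By the triangle inequality, a shift by $\beta$ moves it by at most $C|\beta|/K$ in $\ell^2$. Squared Hellinger distance is subadditive over products, so the conditional squared Hellinger distance is at most $C\sum_b\beta_b(Z)^2/K^2$. By Lemma 3(2) and (5), this has expectation at most $Cn/K^2\to0$.

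The total variation distance between the two data laws therefore vanishes, and
$$
\limsup_{n\to\infty}\mathbb P_0(\mathcal E)\le C\rho/\delta^2 .
$$
Letting $\rho\to0$ proves part (2). ∎
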